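\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cV{\mathcal V}
\def\na{\nabla}
\def\lam{\lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\ep{\varepsilon}
\def\vw{\mathsf w}
\def\vz{\mathsf z}

\title{The optimal exponents in the Poincar\'e--Sobolev and
Hardy--Moser--Trudinger inequalities on nonamenable coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 46E35, 35A23, 35J92, 58J50}
\footnote{\emph{Key words and phrases}: Poincar\'e--Sobolev inequality,
Hardy--Moser--Trudinger inequality, $p$-Laplacian, bottom of the spectrum,
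nonamenable covering, Ramanujan graphs}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
Let $p\ge2$, let $M$ be a nonamenable normal covering of a closed Riemannian
$n$-manifold $N$, and let $\lam_p(M)>0$ be the best constant in its $L^p$
Poincar\'e inequality. We prove that
$\int_M|\na u|^p-\lam_p(M)\int_M|u|^p$ controls the $\ell^q$ sum of the local
$W^{1,p}$ norms of $u$ whenever
\[
q>p(1+K_p),\qquad
K_p=\max_{0\le t\le1}\frac{p-1+pt+t^p}{1+pt^{p-1}+(p-1)t^p},
\]
with a constant depending only on $N,p,q$ and a lower bound for $\lam_p(M)$.
We also prove that this statement is false for every $q<p(1+K_p)$. For $p=n$
it follows that the sharp Hardy--Moser--Trudinger inequality, conjectured in
hyperbolic space by Mancini, Sandeep and Tintarev and proved there by Nguyen,
holds on all such coverings once more than $(n-1)(1+K_n)$ terms are removed
from the exponential series. This threshold, asymptotic to $2n^2$, is optimal
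in the same sense. No curvature assumption is made.
\end{abstract}

\section{Introduction}

The limiting case $p=n$ of the Sobolev embedding is described by the
inequality of Trudinger \cite{T} and Moser \cite{M}. On a bounded domain of
$\R^n$, the integral of $e^{\alpha|u|^{n/(n-1)}}$ is bounded over all
$u\in W^{1,n}_0$ with $\|\na u\|_{L^n}\le1$ exactly when
$\alpha\le\alpha_n:=n\om_{n-1}^{1/(n-1)}$, where $\om_{n-1}=|S^{n-1}|$.
Adimurthi and Sandeep \cite{AS} found the version with the weight
$|x|^{-\beta}$. Wang and Ye \cite{WY} discovered that, in the unit disc,
Moser's exponent survives the subtraction of the sharp Hardy term from the
Dirichlet integral.

By conformal invariance, their theorem is a statement about the bottom of the
spectrum of the hyperbolic plane. For a complete Riemannian manifold $M$ put
\[
\lam_p(M)=\inf_{u\in C_0^\infty(M)\setminus\{0\}}
\frac{\int_M|\na u|^p}{\int_M|u|^p},\qquad
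\cH_p(u)=\int_M|\na u|^p-\lam_p(M)\int_M|u|^p ,
\]
and let $\Phi_k(t)=\sum_{j\ge k}t^j/j!$. In the hyperbolic space
$\mathbb H^n$, Mancini, Sandeep and Tintarev \cite{MST} proved the
Poincar\'e--Sobolev inequality
\begin{equation}\label{eq:PSH}
\|u\|_{L^q(\mathbb H^n)}^n\le C\,\cH_n(u),\qquad n<q<\infty,
\end{equation}
and conjectured that
\begin{equation}\label{eq:MST}
\sup_{\cH_n(u)\le1}\int_{\mathbb H^n}
\Phi_n\big(\alpha_n|u|^{\frac n{n-1}}\big)<\infty .
\end{equation}
Nguyen \cite{N} proved \eqref{eq:MST}, together with its singular version, by
transplanting Green functions. Another proof is due to Liang, Lu, Wang and
Yang \cite{LLWY}. Refinements, and the $L^p$ Poincar\'e--Sobolev inequality on
$\mathbb H^n$ for all $1<p<n$, were recently obtained by Do, Ganguly, Lam and
Lu \cite{DGLL}. These arguments reduce the problem to radial functions.
Hilbertian inequalities of the same type have been proved on noncompact
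symmetric spaces by Fourier analysis; see Bhowmik \cite{Bh}.

It is natural to ask what remains of \eqref{eq:PSH} and \eqref{eq:MST} when
the symmetry group is only discrete. Let $N$ be a closed connected Riemannian
manifold of dimension $n\ge2$ and let $M\to N$ be a connected normal Riemannian
covering with deck group $\Gamma$. Then $\lam_p(M)>0$ if and only if $\Gamma$
is nonamenable. For $p=2$ this is the theorem of Brooks \cite{Br}, and his
isoperimetric argument applies to every $p$. In this generality $\lam_p(M)$
has no explicit value, and neither of the above methods is available. For
$p=2$ there is a related theory of random walks. Guivarc'h showed that the
Green function of a nonamenable group is finite at the spectral radius (see
\cite{Gu,Wo}). Precise estimates are known under negative curvature
\cite{Go,LL}, while free products can behave quite differently \cite{Ca}.

In this paper we find the critical exponent of this problem for every
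$p\ge2$. Fix a relatively compact Borel fundamental domain in the universal
covering of $N$, and let $\Om$ be its image in $M$. We call the sets
$\Om_g=g\Om$, $g\in\Gamma$, the \emph{cells} of $M$, and we write
\[
\|u\|_{p,q}=\Big(\sum_{g\in\Gamma}\|u\|_{L^p(\Om_g)}^q\Big)^{1/q}.
\]
This norm measures decay at infinity only. Another fundamental domain gives an
equivalent norm, with constants independent of $M$. Define
\[
\Theta(t)=\frac{p-1+pt+t^p}{1+pt^{p-1}+(p-1)t^p},\qquad
K_p=\max_{0\le t\le1}\Theta(t),\qquad q_p=p(1+K_p).
\]
Our first main result is the following Poincar\'e--Sobolev inequality.

\begin{theorem}\label{PS}
Let $p\ge2$, $q_p<q<\infty$ and $\lam_0>0$. There is a constant
$C=C(N,p,q,\lam_0)$ such that, on every normal covering $M$ of $N$ with
$\lam_p(M)\ge\lam_0$,
\begin{equation}\label{eq:PS}
\|u\|_{p,q}^p+\|\na u\|_{p,q}^p\le C\,\cH_p(u),\qquad u\in W^{1,p}(M).
\end{equation}
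If moreover $(n-p)q\le np$, in particular if $p\ge n$, then
$\|u\|_{L^q(M)}^p\le C\,\cH_p(u)$.
\end{theorem}

As a consequence we obtain the singular Hardy--Moser--Trudinger inequality on
every nonamenable covering.

\begin{theorem}\label{HMT}
Let $0\le\beta<n$, $\lam_0>0$, and let $k>(n-1)(1+K_n)$ be an integer. There
is a constant $C=C(N,\beta,k,\lam_0)$ such that, on every normal covering $M$
of $N$ with $\lam_n(M)\ge\lam_0$ and for every $o\in M$,
\begin{equation}\label{eq:HMT}
\sup_{u\in W^{1,n}(M),\ \cH_n(u)\le1}\ \int_M
\Phi_k\Big(\Big(1-\frac\beta n\Big)\alpha_n|u|^{\frac n{n-1}}\Big)\,
d(o,\cdot)^{-\beta}\le C .
\end{equation}
\end{theorem}

Moser's test functions show that $(1-\beta/n)\alpha_n$ cannot be increased.
The number $K_p$ enters the proofs through a pointwise inequality between
vectors, so one might expect it to be an artefact of the method. Our third
main result shows that it is the true threshold.

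\begin{theorem}\label{OPT}
Let $n\ge2$, $p\ge2$ and $p\le q<q_p$. There exist a closed Riemannian
$n$-manifold $N$, normal coverings $M_j$ of $N$ with $\inf_j\lam_p(M_j)>0$,
and functions $u_j\in W^{1,p}(M_j)$ such that
\[
\cH_p(u_j)\le1,\qquad \|u_j\|_{p,q}\to\infty,\qquad
\|u_j\|_{L^q(M_j)}\to\infty .
\]
Consequently Theorem \ref{HMT} with $\beta=0$ is false for
$k<(n-1)(1+K_n)$, even if $\alpha_n$ is replaced by an arbitrarily small
positive number.
\end{theorem}

One has $K_2=1$, $K_3=2.296\ldots$, $K_4=2+\sqrt3$, and $K_p/p\to2$ as
$p\to\infty$. Thus the least admissible $k$ is $7$ in dimension three and $15$
in dimension four, and it grows like $2n^2$. In $\mathbb H^n$ the value $k=n$
suffices.

Let us describe the proofs. The number $1/K_p$ is known in convex optimization
as the symmetry coefficient of the Bregman distance of $|\cdot|^p$; see
\cite{Ki,NG}. We use it to obtain a reciprocity inequality for two positive
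solutions (Lemma \ref{recip}), which replaces the symmetry of the linear Green
function. Theorem \ref{PS} follows by applying this inequality to a ground
state and all of its translates. Nonamenability is used through the fact that
the logarithmic gradient of a ground state cannot be periodic. In qualitative
form, this idea underlies the theorem of Guivarc'h. For Theorem \ref{OPT} we
build $N$ from tunnels along which the pointwise inequality is almost an
equality. The deck groups are free products of a free group with the finite
groups of Lubotzky, Phillips and Sarnak \cite{LPS}.

We stress that the optimality in Theorem \ref{OPT} concerns Theorems \ref{PS}
and \ref{HMT} as stated, with constants uniform over the coverings. We do not
know whether the sequence $M_j$ can be replaced by a single covering. We also
do not treat the endpoint $q=q_p$ or the range $1<p<2$.

The paper is organized as follows. Section \S2 contains the facts on positive
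solutions that we need. Theorems \ref{PS} and \ref{HMT} are proved in \S3, and
Theorem \ref{OPT} in \S4.

\section{Preliminaries}

Throughout, $p\ge2$. The letters $c,C$ denote positive constants which may
change from line to line and do not depend on the covering. We write
$a\approx b$ if $cb\le a\le Cb$.

\subsection{The Bregman distance of $|\cdot|^p$}

For vectors or real numbers $a,b$ put
\[
A(a)=|a|^{p-2}a,\qquad B(a,b)=|a|^p-|b|^p-pA(b)\cdot(a-b).
\]
We shall use the standard bounds
\begin{equation}\label{eq:B}
c|a-b|^p\le B(a,b)\le C\big(|b|^{p-2}|a-b|^2+|a-b|^p\big).
\end{equation}
The next lemma is essentially contained in \cite{Ki,NG}. We include its short
proof.

\begin{lemma}\label{asym}
$B(a,b)\le K_pB(b,a)$ for all $a,b$.
\end{lemma}

\begin{proof}
When $|a|$ and $|b|$ are fixed, both sides are affine in $a\cdot b$. So we may
assume that $a,b$ are real and, by homogeneity, that $\{a,b\}=\{1,\tau\}$ with
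$-1\le\tau<1$. By Taylor's formula,
\[
\frac{B(\tau,1)}{B(1,\tau)}
=\frac{\int_\tau^1(x-\tau)|x|^{p-2}dx}{\int_\tau^1(1-x)|x|^{p-2}dx}.
\]
Reflection in the point $(1+\tau)/2\ge0$ shows that this quotient is at least
$1$. If $\tau\le0$, it equals $\Theta(-\tau)$. If $\tau>0$, then $x/(x-\tau)$
is decreasing, so the quotient does not decrease when the weight $x^{p-2}$ is
replaced by $(x-\tau)^{p-2}$. It then becomes $p-1=\Theta(0)$.
\end{proof}

\subsection{Positive solutions and a reciprocity inequality}

Let $X$ be a connected Riemannian covering of $N$, not necessarily normal. Let
$f>0$ solve
\begin{equation}\label{eq:eq}
-\Delta_pf=Wf^{p-1}\quad\text{in }X,\qquad |W|\le\Lambda,
\end{equation}
where $\Delta_pf=\operatorname{div}A(\na f)$. Small balls of $X$ are isometric
to balls of $N$. Hence the Harnack inequality \cite{Se} and the local
$C^{1,\alpha}$ estimate \cite{To} give
\begin{equation}\label{eq:grad}
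|\na\log f|\le C_0=C_0(N,p,\Lambda).
\end{equation}
Put $a=\na\log f$. Testing \eqref{eq:eq} with $\varphi f^{1-p}$ gives
\begin{equation}\label{eq:log}
\int_XA(a)\cdot\na\varphi=\int_X\big((p-1)|a|^p+W\big)\varphi .
\end{equation}
Since $a$ and $W$ are bounded, \eqref{eq:log} holds for all
$\varphi\in W^{1,1}(X)$. The choice $\varphi=u^p$ yields Picone's identity
\cite{AH,PT}:
\begin{equation}\label{eq:picone}
\int_X|\na u|^p-\int_XWu^p=\int_XB(\na u,ua),\qquad 0\le u\in W^{1,p}(X).
\end{equation}
If $X$ is noncompact, then \eqref{eq:eq} has a positive solution for
$W=\lam_p(X)$. It is obtained as a locally uniform limit of normalized first
Dirichlet eigenfunctions of an exhaustion.

\begin{lemma}\label{recip}
Let $0<s<p/(1+K_p)$. Let $f_1,f_2\in L^p(X)$ be positive solutions of
\eqref{eq:eq} with bounded potentials $W_1,W_2$, and put $a_i=\na\log f_i$.
Then
\[
\int_Xf_1^sf_2^{p-s}|a_1-a_2|^p\le C(p,s)\int_Xf_1^sf_2^{p-s}(W_2-W_1).
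\]
\end{lemma}

\begin{proof}
The function $\varphi=f_1^sf_2^{p-s}$ is integrable and
$\na\varphi=(sa_1+(p-s)a_2)\varphi$, so $\varphi\in W^{1,1}(X)$. Subtracting
the two identities \eqref{eq:log}, we get
$\int\varphi(W_1-W_2)=\int\varphi E$, where
\begin{align*}
E&=\big(A(a_1)-A(a_2)\big)\cdot\big(sa_1+(p-s)a_2\big)
-(p-1)\big(|a_1|^p-|a_2|^p\big)\\
&=\frac spB(a_1,a_2)-\Big(1-\frac sp\Big)B(a_2,a_1).
\end{align*}
The last equality is affine in $s$ and is immediate for $s=0$ and $s=p$. By
Lemma \ref{asym}, $E\le-(1-s(1+K_p)/p)B(a_2,a_1)$. We conclude by
\eqref{eq:B}.
\end{proof}

\subsection{The logarithmic gradient is nowhere periodic}

Fix a smooth compactly supported function $\ge0$ on the universal covering of
$N$ whose translates sum to $1$. Summing it over the fibres, we obtain
$\chi\in C_0^\infty(M)$ such that the functions $\chi_g=\chi\circ g^{-1}$,
$g\in\Gamma$, form a partition of unity. Let $S$ be the set of
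$\sigma\in\Gamma$ such that $\Om_\sigma$ meets the support of $\chi$. The
cardinality of $S$, the distances from $\Om$ to $\Om_\sigma$ for
$\sigma\in S$, and $\sup|\na\chi|$ are bounded in terms of $N$.

\begin{lemma}\label{nonper}
Let $f>0$ solve \eqref{eq:eq} on $M$ with $\lam_0/2\le W\le\Lambda$. Let $b$
be a measurable $\Gamma$-invariant vector field with $|b|\le C_0$. Then
\[
\max_{\sigma\in S}\int_{\Om_{y\sigma}}|\na\log f-b|^p\ge
c(N,p,\Lambda,\lam_0)>0\qquad\text{for all }y\in\Gamma .
\]
\end{lemma}

\begin{proof}
By invariance,
$\int_MA(b)\cdot\na\chi_y=\int_\Om A(b)\cdot\na\sum_g\chi_g=0$. Therefore
\eqref{eq:log} gives
\[
\frac{\lam_0}2\operatorname{vol}(N)\le
\int_M\big(A(\na\log f)-A(b)\big)\cdot\na\chi_y
\le C\sum_{\sigma\in S}\int_{\Om_{y\sigma}}|\na\log f-b| ,
\]
because $A$ is Lipschitz on bounded sets. H\"older's inequality finishes the
proof.
\end{proof}

\section{Proof of Theorem \ref{PS} and Theorem \ref{HMT}}

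\begin{proof}[Proof of Theorem \ref{PS}]
Write $\lam=\lam_p(M)$. A test function supported in a small ball shows that
$\lam\le C$. Put $r=q/p$, $r'=r/(r-1)$ and $s=p/r$, so that $s<p/(1+K_p)$. Let
$(w_x)_{x\in\Gamma}$ be a nonnegative finitely supported sequence of
$\ell^{r'}$ norm one, and let $w$ be the function equal to $w_x$ on $\Om_x$.
For $0<\ep<\lam_0/2$ set
\[
\mu=\inf\Big\{\cH_p(u)+\ep\int_M|u|^p\ :\ u\in C_0^\infty(M),\
\int_Mw|u|^p=1\Big\}.
\]
We claim that $\mu\ge c$, with $c$ independent of $w$ and $\ep$.

We may assume that $\mu\le1$. The same problem has a positive minimizer on
each domain of a smooth connected exhaustion of $M$. The functional dominates
$(\ep/\lam)\int|\na u|^p$, so these minimizers are bounded in $W^{1,p}(M)$. By
the local estimates of \S2.2, a subsequence converges locally in $C^1$ to a
positive $f\in W^{1,p}(M)$ with
\[
-\Delta_pf=(\lam-\ep+\mu w)f^{p-1}.
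\]
For $x,y\in\Gamma$ put
\[
f_x=\|f\|_{L^p(\Om_x)},\qquad
e(x,y)=\int_\Om|\na\log(f\circ x)-\na\log(f\circ y)|^p .
\]
By \eqref{eq:grad}, $f\approx f_x$ on $\Om_x$, and $f_{y\sigma}\approx f_y$
for $\sigma\in S$. Apply Lemma \ref{nonper} to the invariant vector field
which agrees with $\na\log f$ on $\Om_x$. It gives
$\max_{\sigma\in S}e(x,y\sigma)\ge c$ for all $x,y$. Hence, for every $x$,
\begin{equation}\label{eq:spread}
\sum_yf_y^p\,e(x,y)^r=\frac1{|S|}\sum_y\sum_{\sigma\in S}
f_{y\sigma}^p\,e(x,y\sigma)^r\ge c\|f\|_{L^p}^p .
\end{equation}

For $\gamma\in\Gamma$ we apply Lemma \ref{recip} to the pair
$(f\circ\gamma,f)$. The difference of the potentials is
$\mu(w-w\circ\gamma)\le\mu w$. Thus
\begin{equation}\label{eq:key}
\sum_xf_{\gamma x}^s\,f_x^{p-s}\,e(x,\gamma x)\le
C\mu\sum_xf_{\gamma x}^s\,f_x^{p-s}\,w_x .
\end{equation}
We take the $\ell^r$ norm of both sides with respect to $\gamma$. Note that
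$sr=p$ and $(p-s)r=q-p>p$, so $I=(\sum_xf_x^{q-p})^{1/r}$ is finite. By the
Minkowski and H\"older inequalities, the norm of the right side is at most
$C\mu\|f\|_{L^p}^sI$. By \eqref{eq:spread}, the $r$-th power of the norm of
the left side is at least
\[
\sum_\gamma\sum_xf_{\gamma x}^p\,f_x^{q-p}\,e(x,\gamma x)^r
\ge c\|f\|_{L^p}^pI^r .
\]
This proves the claim.

Letting $\ep\to0$ and taking the supremum over $(w_x)$, we obtain
$\|u\|_{p,q}^p\le C\cH_p(u)$ for $u\in C_0^\infty(M)$, and by density for
$u\in W^{1,p}(M)$. To estimate the gradient we may assume $u\ge0$. Let $h>0$
solve \eqref{eq:eq} with $W=\lam$. By \eqref{eq:picone} and \eqref{eq:B},
\[
\int_M|\na u-u\na\log h|^p\le C\cH_p(u).
\]
Since $\na\log h$ is bounded and $\|\cdot\|_{p,q}\le\|\cdot\|_{L^p}$, we get
\eqref{eq:PS}. For the last assertion, cover $N$ by finitely many small balls
and sum the $q$-th powers of the Sobolev inequalities on all their lifts.
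\end{proof}

\begin{proof}[Proof of Theorem \ref{HMT}]
We first record an isoperimetric inequality for small volumes. Balls of small
radius $\rho$ in $M$ are $(1+C\rho^2)$-bi-Lipschitz to Euclidean balls. Take a
partition of unity $(\psi_i)$ subordinate to such balls, with
$\sum|\na\psi_i|\le C/\rho$. Let $E$ have volume $v$ and perimeter $P(E)$.
Applying the sharp Euclidean $BV$ Sobolev inequality to each $\psi_i1_E$ and
summing, we get
\[
(\alpha_nv)^{\frac{n-1}n}\le(1+C\rho^2)\big(P(E)+Cv/\rho\big).
\]
The choice $\rho=v^{1/(2n)}$ gives, for small $v$,
\begin{equation}\label{eq:iso}
P(E)^n\ge(\alpha_nv)^{n-1}\big(1-Cv^{1/(2n)}\big).
\end{equation}

By density and Fatou's lemma it suffices to treat Lipschitz functions $u\ge0$
with compact support and $\cH_n(u)\le1$. Put $q=kn/(n-1)>q_n$ and
$b=1-\beta/n$. Let $u^*$ be the decreasing rearrangement of $u$ on
$(0,\infty)$. For a small $v_0>0$ set $y(t)=u^*(v_0e^{-t})$ and $T=y(0)$. We
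have
\begin{equation}\label{eq:split}
\cH_n(u)=\cH_n(\min\{u,T\})+\int_{\{u>T\}}|\na u|^n
-\lam_n(M)\int_{\{u>T\}}(u^n-T^n).
\end{equation}
By Theorem \ref{PS}, the first term is at least $cv_0^{n/q}T^n$. By
\eqref{eq:iso} and the coarea formula, as in the P\'olya--Szeg\H o principle,
the second term is at least
\[
\alpha_n^{n-1}\int_0^\infty y'(t)^n\big(1-Cv_0^{1/(2n)}e^{-t/(2n)}\big)dt .
\]
Since $(y(t)-T)^n\le t^{n-1}\int_0^t(y')^n$, the last integral in
\eqref{eq:split} is at most
\[
v_0\int_0^\infty y^ne^{-t}dt\le
Cv_0\Big(T^n+\int_0^\infty(y')^ne^{-t/2}dt\Big).
\]
As $n/q<1$, we can fix $v_0$ and $c_1>0$, independent of $u$ and $M$, such that
\begin{equation}\label{eq:1d}
c_1T^n+\alpha_n^{n-1}\int_0^\infty(y')^n\big(1-\tfrac12e^{-t/(2n)}\big)dt\le1 .
\end{equation}

Let $\tau_0=\alpha_nc_1^{-1/(n-1)}$ and define
\[
\tau(t)=\tau_0+\int_0^t\big(1-\tfrac12e^{-s/(2n)}\big)^{-\frac1{n-1}}ds,
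\qquad z(\tau(t))=\alpha_n^{\frac{n-1}n}y(t).
\]
Extend $z$ linearly to $[0,\tau_0]$ with $z(0)=0$. Then \eqref{eq:1d} says
that $\int_0^\infty(z')^n\le1$. Moser's lemma \cite{M} states that
$\int_0^\infty\exp(z^{n/(n-1)}-\tau)\,d\tau\le C(n)$ for every nondecreasing
$z$ with $z(0)=0$ and $\int_0^\infty(z')^n\le1$. We apply it to
$b^{(n-1)/n}z(\cdot/b)$. Since $\tau(t)\le t+C$ and $\tau'\ge1$, we obtain
\begin{equation}\label{eq:moser}
\int_0^\infty\exp\big(b\alpha_ny^{\frac n{n-1}}-bt\big)dt\le C .
\end{equation}

The decreasing rearrangement of $d(o,\cdot)^{-\beta}$ is at most
$C\min\{v,v_0\}^{-\beta/n}$. For $v\ge v_0$ we have $u^*(v)\le T\le C$. By the
Hardy--Littlewood inequality, the integral in \eqref{eq:HMT} is therefore at
most
\[
C\int_0^{v_0}\exp\big(b\alpha_n(u^*)^{\frac n{n-1}}\big)v^{-\beta/n}dv
+C\int_{v_0}^\infty(u^*)^qdv .
\]
The first term is bounded by \eqref{eq:moser}, and the second by Theorem
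\ref{PS}.
\end{proof}

\section{Proof of Theorem \ref{OPT}}

Fix $\kappa$ with $\max\{q/p-1,\,3/4\}<\kappa<K_p$. We construct first a
weighted graph, then a manifold $N$ modelled on it, and finally the coverings.

\subsection{A weighted graph}

Choose $t\in(0,1)$ with $\Theta(t)>\kappa$. For small $\tau>0$ put
$x=e^{-\tau}$, $y=e^{t\tau}$ and
\[
c_0=(1-x)^{p-1}+(y-1)^{p-1},\qquad
\rho=\frac{(1/x-1)^{p-1}+(1-1/y)^{p-1}}{c_0},
\]
\[
P=(y-1)^{p-1}-\rho^{-1}(1-1/y)^{p-1}.
\]
These numbers are chosen so that
\begin{equation}\label{eq:waves}
\rho^{-1}A(1-1/z)+A(1-z)+P=0\qquad\text{for }z=x\text{ and }z=y .
\end{equation}
A Taylor expansion gives
$\log\rho=(p-1)\frac{1-t^p}{1+t^{p-1}}\tau+O(\tau^2)$. Hence
\begin{align*}
\nu_-&:=-\log(\rho x^p)=\frac{1+pt^{p-1}+(p-1)t^p}{1+t^{p-1}}\,\tau+O(\tau^2),\\
\nu_+&:=\log(\rho y^p)=\frac{p-1+pt+t^p}{1+t^{p-1}}\,\tau+O(\tau^2).
\end{align*}
We fix $\tau$ so small that $\rho>1$, $\nu_->0$ and $\nu_+/\nu_->\kappa$. Then
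$P>0$.

Let $F'$ be the free group of rank two, with word length $|\cdot|$. Fix
$\sigma$ with $3^{-1/(p-1)}<\sigma<3^{-1/p}$. Then
$Z=\sum_{b\in F'}\sigma^{p|b|}$ is finite. For a large integer $D$ put
\[
L=\lfloor\nu_-^{-1}\log(D/4)\rfloor,\qquad\theta=(x/y)^L .
\]
We have $\theta^p=e^{-(\nu_-+\nu_+)L}\le CD^{-1-\nu_+/\nu_-}$, with $C$
independent of $D$. So we can fix $D$ such that $D-1$ is a prime congruent to
$1$ modulo $4$, $L\ge2$, and
\begin{equation}\label{eq:D}
De^{-\nu_-L}\ge4,\qquad ZD\theta^p\le D^{-\kappa}.
\end{equation}
Put $P_i=P\rho^i$ for $1\le i<L$, and
$P_L=\rho^{L-1}\big((1/x-1)^{p-1}-(1-1/y)^{p-1}\big)>0$.

The finite graph $\cG$ has two distinguished vertices $\vw$ and $\vz$. Its
edges $e$ and their conductances $c_e$ are as follows, where $\delta>0$ is
small and $\Lambda$ is large.
\begin{itemize}
\item There are $D/2$ paths of $2L$ edges from $\vw$ to $\vw$, with disjoint
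interiors. We call them \emph{tunnels}. The \emph{level} $i\in\{0,\dots,L\}$
of a vertex of a tunnel is its distance along the tunnel to the nearer end.
An edge between the levels $i$ and $i+1$ has conductance $\rho^i$.
\item Each vertex of level $i\ge1$ is joined to $\vz$ by an edge of
conductance $(1+\delta)P_i$.
\item There are two loops at $\vz$, of conductance $\Lambda$.
\end{itemize}
On $\cG$ and on its coverings we write
$\cL U(v)=\sum_{e=vv'}c_eA(U(v)-U(v'))$.

Let $\varphi=x^i$ at level $i$ and $\varphi(\vz)=0$. If $\delta=0$, then
$\cL\varphi=0$ at the levels $1,\dots,L-1$ by \eqref{eq:waves}, and
$\cL\varphi=-c_0\rho^Lx^{(p-1)L}$ at level $L$. By summation by parts and
\eqref{eq:D}, the energy of $\varphi$ is then
\[
\sum_v\varphi(v)\cL\varphi(v)=D(1-x)^{p-1}-\tfrac12Dc_0e^{-\nu_-L}
\le D(1-x)^{p-1}-2c_0 .
\]
We can therefore fix $\delta>0$ and $\mu_1,\mu_2$ such that
\begin{equation}\label{eq:mu}
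\sum_{e=vv'}c_e|\varphi(v)-\varphi(v')|^p<\mu_1<\mu_2<D(1-x)^{p-1}-c_0 .
\end{equation}

Let $F$ be the free group of rank $D/2$ and let $\Pi=F*F'$. Orient the tunnels
and label their last edges by the generators of $F$. Orient the two loops and
label them by the generators of $F'$. Every transitive right $\Pi$-set defines
a connected covering of $\cG$. It has one copy $v_g$ of each vertex $v$ for
each element $g$, and an edge with label $a$ leads from the copy $g$ to the
copy $ga$. The vertices with index $g$ form the \emph{cell} $g$.

Let $\cG_0$ be the covering defined by $F\backslash\Pi$. Its cells are indexed
by the empty word (the \emph{central} cell) and by the reduced words that
begin with a letter of $F'$. Let $\varrho(g)$ and $\varrho'(g)$ be the numbers
of letters of $F$ and of $F'$ in $g$, and put
$m(g)=\theta^{\varrho(g)}\sigma^{\varrho'(g)}$. By \eqref{eq:D},
\begin{equation}\label{eq:m}
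\sum_{\varrho(g)=j}m(g)^p\le Z(ZD\theta^p)^j\le ZD^{-\kappa j}.
\end{equation}

\begin{lemma}\label{super}
If $\Lambda$ is large, there is a function $U>0$ on $\cG_0$, with
$U\approx m(g)$ on the cell $g$, such that in every noncentral cell $g$
\begin{equation}\label{eq:super}
\cL U(\vw_g)>\mu_2U(\vw_g)^{p-1},\qquad\cL U(v_g)>0\quad\text{for }v\ne\vw .
\end{equation}
The ratios of the values of $U$ at adjacent vertices form a finite set.
\end{lemma}

\begin{proof}
Put $U(\vw_g)=m(g)$ and $U(\vz_g)=\delta'm(g)$, with $\delta'>0$ small. Put
$U=1$ on the central tunnels. Any other tunnel joins two vertices
$\vw_g,\vw_{g'}$ with $m(g')=\theta m(g)$. Along it we let $U/m(g)$ take the
successive values
\[
1,\ x,\ \dots,\ x^L,\ x^Ly^{-1},\ \dots,\ x^Ly^{-L}=\theta .
\]
For $\delta'=0$, \eqref{eq:waves} and the definition of $P_L$ give
$\cL U=\delta P_iU^{p-1}>0$ at the interior vertices of level $i$ of this
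tunnel. The inequality $\cL U>0$ persists for small $\delta'$, which we fix.

At a noncentral vertex $\vw_g$, at most one neighbour has the value $ym(g)$,
and the others have the value $xm(g)$. Thus
$\cL U\ge(D(1-x)^{p-1}-c_0)U^{p-1}$ there, and we use \eqref{eq:mu}.

At $\vz_g$, the four edges of conductance $\Lambda$ contribute at least
$\Lambda(1-\sigma)^{p-1}(3-\sigma^{1-p})U^{p-1}$ to $\cL U$. This is positive,
and it dominates the contribution of the other edges when $\Lambda$ is large.
\end{proof}

\subsection{The manifold and its ground state}

We now pass from the graph to a manifold, in the spirit of Colin de Verdi\`ere
\cite{CdV}. Add to $\cG$ a number $J$ of unlabelled loops at $\vw$, of
conductance $1$. They do not affect $\cL$. For each vertex $v$ choose a
compact connected Riemannian $n$-manifold $X_v$ with one boundary component
for each edge end at $v$. We require the metric near each component to be the
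product of the unit sphere $S^{n-1}$ with an interval. For each edge $e$ glue
in a cylinder $S^{n-1}\times[0,T_e]$, where $T_e=Tc_e^{-1/(p-1)}$. The result
is a closed manifold $N$. Cutting the labelled cylinders in the middle gives a
connected fundamental domain, which we use to define cells. Let $Y_0$ be the
covering of $N$ corresponding to $\cG_0$, and put
\[
\lam_*=\lam_p(Y_0),\qquad\ep=J^{-1}T^{-p}.
\]

Regard $\varphi$ as a function on $\cG_0$ supported in the central cell.
Extend it to $Y_0$ so that it is constant on each $X_v$ and affine along each
cylinder. By \eqref{eq:mu}, $\int|\na\varphi|^p<\om_{n-1}T^{1-p}\mu_1$, while
the new loops give $\int\varphi^p\ge\om_{n-1}JT$. Hence
\begin{equation}\label{eq:lamstar}
\lam_*<\ep\mu_1<\ep\mu_2 .
\end{equation}

\begin{lemma}\label{ground}
One can choose $J$ and $T$ so that the following hold.
\begin{itemize}
\item[(i)] $\int|\na u|^p\ge\ep\mu_2\int|u|^p$ for all $u\in W^{1,p}(Y_0)$
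that vanish on the central cell.
\item[(ii)] There is a positive solution $h$ of $-\Delta_ph=\lam_*h^{p-1}$ on
$Y_0$ with $h\le Cm(g)$ on the cell $g$. Moreover $\lam_*>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cV$ be a finite connected set of vertices of $\cG_0$. Let $O$ be the
union of the $X_v$, $v\in\cV$, and of the adjacent open cylinders. Let $h$ be
a positive first Dirichlet eigenfunction of $O$, extended by zero, and put
$h_v=\max_{X_v}h$. We claim that, for suitable $J$ and $T$ independent of
$\cV$:
\begin{quote}
if the eigenvalue $\lam$ is at most $\ep\mu_2$, then the maximum of
$h_v/U(v)$ is positive and is attained only in the central cell.
\end{quote}

Let $h_e$ be the maximum of $h$ on the cylinder $e=vv'$. Compare $h$ with the
one-dimensional solution of $-\Delta_p\psi=\lam h_e^{p-1}$ equal to
$\max\{h_v,h_{v'}\}$ at both ends. This gives
$h_e\le\max\{h_v,h_{v'}\}+(\lam T_e^p)^{1/(p-1)}h_e$. Since
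$\lam T_e^p\le C/J$, we obtain
\begin{equation}\label{eq:cyl}
h_e\le(1+o(1))\max\{h_v,h_{v'}\}.
\end{equation}
In the proof of the claim, $o(1)\to0$ as $J\to\infty$, uniformly in $T$. The
constants $C$ do not depend on $J$ or $T$, and $C_J$ may depend on $J$. By
\eqref{eq:cyl}, the numbers $h_v$ are not all zero.

Suppose that the maximum of $h_v/U(v)$ is attained at a noncentral vertex $v$.
Normalize $h$ so that $h_v=1$. Then $h_{v'}\le U(v')/U(v)$ for all $v'$, and
$h\le C$ on the cylinders adjacent to $X_v$. Apply Caccioppoli's inequality
with a cutoff equal to $1$ on $X_v$ and on its loops, and affine along the
other adjacent cylinders. It gives $\int_{X_v}|\na h|^p\le C_JT^{1-p}$. For
fixed $J$, the interior estimates give a H\"older bound for $h$ on $X_v$ that
is independent of large $T$. So, given $\iota>0$ and $J$, we have
$h\ge1-\iota$ on $X_v$ when $T$ is large.

Let $\psi=1-2\iota$ on $X_v$. Along each cylinder $vv'$ with $v'\ne v$, let
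$\psi$ be affine, with value $U(v')/U(v)$ at the far end. Define
$\zeta=\min\{(h-\psi)_+,\iota\}$ on $X_v$ and on these cylinders. Then
$\zeta=\iota$ on $X_v$ and $\zeta=0$ at the far ends. Extend $\zeta$ by
$\iota$ to the loops at $v$, if there are any, and by zero elsewhere. By the
monotonicity of $A$,
\[
\lam\int h^{p-1}\zeta=\int A(\na h)\cdot\na\zeta\ge\int A(\na\psi)\cdot\na\zeta
=\iota\,\om_{n-1}T^{1-p}\sum_{e=vv',\,v'\ne v}
c_eA\Big(1-2\iota-\frac{U(v')}{U(v)}\Big).
\]
Put $\epsilon_v=1$ if $v$ is a copy of $\vw$, and $\epsilon_v=0$ otherwise. By
\eqref{eq:cyl}, the left side is at most
\[
\iota\,\om_{n-1}\,\ep\mu_2\big((1+o(1))\epsilon_vJT+CT+C_J\big).
\]
Therefore
\[
\sum_{e=vv',\,v'\ne v}c_eA\Big(1-2\iota-\frac{U(v')}{U(v)}\Big)
\le\mu_2\epsilon_v+o(1)+\frac{C_J}T .
\]
Only finitely many configurations of ratios occur. So this contradicts
\eqref{eq:super} if we choose first $\iota$ small, then $J$ large, and then
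$T$ large. The claim is proved.

If $\cV$ contains no central vertex, the claim forces $\lam>\ep\mu_2$.
Exhausting each component of the complement of the central cell, we get (i).

Now let $\cV$ exhaust $\cG_0$. The eigenvalues tend to $\lam_*$, so the claim
eventually applies by \eqref{eq:lamstar}. Normalize the eigenfunctions by
$\max_vh_v/U(v)=1$. This maximum is attained in the central cell. Hence a
subsequence converges locally uniformly to a positive solution $h$, and
$h\le Cm(g)$ on the cell $g$ by \eqref{eq:cyl}. By \eqref{eq:m} and
\eqref{eq:grad}, $h\in W^{1,p}(Y_0)$. Thus $h$ is not constant, and
$\lam_*=\int|\na h|^p/\int h^p>0$.
\end{proof}

From now on $N$ is fixed, and constants may depend on all the choices made so
far.

\subsection{The coverings}

Since $D-1$ is a prime congruent to $1$ modulo $4$, the construction of
Lubotzky, Phillips and Sarnak \cite{LPS} (in its bipartite case) provides
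finite quotients $G=F/F_G$ of arbitrarily large order $V$ with the following
properties. The Cayley graph of $G$ is $D$-regular, its second largest
eigenvalue is at most $2\sqrt{D-1}$, and its girth is at least
$\frac43\log_{D-1}V-1$. Constants below do not depend on $G$.

Let $M$ be the normal covering of $N$ with deck group $G*F'$. Let $Y$ be the
covering defined by $F_G\backslash\Pi$. It covers $M$, and it is a $V$-sheeted
covering of $Y_0$. Its cells are the pairs $(a,g)$, where $a\in G$ and $g$ is
a cell of $Y_0$. The $V$ central cells of $Y$ are arranged as the Cayley graph
of $G$. Their complement consists of $V$ disjoint copies of the noncentral
part of $Y_0$. We lift $h$ and $\varrho$ to $Y$, and write
\[
|E|_h=\int_Eh^p,\qquad Q(u)=\int_Y|\na u|^p-\lam_*\int_Y|u|^p .
\]
By Lemma \ref{ground} and \eqref{eq:m},
\begin{equation}\label{eq:tail}
|Y|_h\approx V,\qquad|\{\varrho\ge j\}|_h\le CVD^{-\kappa j}.
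\end{equation}

\begin{lemma}\label{hardy}
For every compactly supported Lipschitz function $u\ge0$ on $Y$ and every
measurable $E\subset Y$, we have $Q(u)\ge0$ and
\[
\int_E\big(|\na u|^p+u^p\big)\le C\Big(Q(u)+\frac{|E|_h}V\int_Yu^p\Big).
\]
\end{lemma}

\begin{proof}
Put $\phi=u/h$. By \eqref{eq:picone} and \eqref{eq:B},
$\int h^p|\na\phi|^p\le CQ(u)$. Let $Y'$ be the union of the central cells and
their neighbours, so that $h\approx1$ on $Y'$. Let $\bar\phi$ be a median of
$\phi$ on $Y'$.

By the eigenvalue bound, the Cheeger constants of the Cayley graphs are
bounded below. Together with the Poincar\'e inequality on pairs of adjacent
cells, this gives a uniform $L^1$ Poincar\'e inequality on $Y'$ for functions
of median zero. Applying it to $|\phi-\bar\phi|^{p-1}(\phi-\bar\phi)$ and
using H\"older's inequality, we get
\begin{equation}\label{eq:exp}
\int_{Y'}|\phi-\bar\phi|^p\le C\int_{Y'}|\na\phi|^p .
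\end{equation}

Let $0\le\psi\le1$ vanish on the central cells and equal $1$ outside $Y'$,
with $|\na\psi|\le C$. Put $v=h\psi|\phi-\bar\phi|\in W^{1,p}(Y)$ and
$\Xi=\na v-v\na\log h=h\na(\psi|\phi-\bar\phi|)$. By Lemma \ref{ground}(i),
\eqref{eq:picone}, \eqref{eq:B} and \eqref{eq:grad},
\[
(\ep\mu_2-\lam_*)\int v^p\le Q(v)\le C\int\big(v^{p-2}|\Xi|^2+|\Xi|^p\big).
\]
Young's inequality gives $\int v^p\le C\int|\Xi|^p$. With \eqref{eq:exp} this
yields
\[
\int_Yh^p|\phi-\bar\phi|^p\le C\int_Yh^p|\na\phi|^p\le CQ(u).
\]
Hence $V\bar\phi^{\,p}\le C(Q(u)+\int u^p)$ and
$\int_Eu^p\le C(Q(u)+\bar\phi^{\,p}|E|_h)$. The lemma follows, because
$|E|_h\le CV$ and $|\na u|\le h|\na\phi|+Cu$.
\end{proof}

Put
\[
R=\Big\lfloor\frac{\log V}{(1+\kappa)\log D}\Big\rfloor,\qquad
\eta=V^{-\frac\kappa{1+\kappa}} .
\]
Since $2/(1+\kappa)<4/3$, the girth exceeds $2R+6$ when $V$ is large. Every
$g\in G*F'$ has a unique normal form $g=a_0b_1a_1\cdots b_ja_j$, with
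$a_i\in G$, $b_i\in F'\setminus\{1\}$, and $a_i\ne1$ for $0<i<j$. Writing
$|a|$ for the word length in $G$, set
\[
\varrho_i(g)=\sum_{l>i}|a_l|,\qquad i\ge0 .
\]
Each $\varrho_i$ changes by at most $1$ between adjacent cells. By the girth
bound, the covering $Y\to M$ maps the cells with $\varrho=j$ bijectively onto
the cells with $\varrho_0=j$, for each $j\le R+3$. Consequently, functions on
$M$ supported in $\{\varrho_0\le R+1\}$ can be \emph{transplanted} to
functions on $Y$ supported in $\{\varrho\le R+1\}$, and conversely. The
integrals of $|u|^p$ and $|\na u|^p$ over corresponding sets are unchanged.

\begin{lemma}\label{bottom}
$\lam_p(M)\ge\lam_*-C\eta$ for all large $V$.
\end{lemma}

\begin{proof}
We use an $L^p$ form of the IMS localization formula \cite{CFKS}. Let $\ell$
be a large integer, to be fixed independently of $V$, and assume $R>\ell+3$.
In this proof $C$ does not depend on $\ell$. Choose Lipschitz functions
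$\xi,\zeta\ge0$ on $\R$ such that
\[
\xi^p+\zeta^p=1,\quad\xi=1\text{ on }(-\infty,R-\ell],\quad
\xi=0\text{ on }[R,\infty),\quad|\xi'|+|\zeta'|\le C/\ell .
\]
Choose the partition of unity of \S2.3 so that $\chi_g$ is supported in the
cell $g$ and its neighbours. Put $d_i=\sum_g\varrho_i(g)\chi_g$. Then
$|d_i-\varrho_i|\le1$ and $|\na d_i|\le C$. Let
$\Sigma_i=\{R-\ell<d_i<R\}$ and $\Sigma=\bigcup_i\Sigma_i$. For fixed $g$, the
integers $\varrho_i(g)$ decrease strictly in $i$ as long as they are positive.
Hence each point lies in at most $\ell+3$ of the sets $\Sigma_i$.

Let $u\ge0$ be Lipschitz with compact support in $M$. Define
\[
v_0=u,\qquad u_i=\xi(d_i)v_i,\qquad v_{i+1}=\zeta(d_i)v_i .
\]
Then $v_i=0$ for large $i$, $\sum u_i^p=u^p$, and $|\na v_i|\le|\na u|+Cu$.
Expand $|\na u_i|^p$ and $|\na v_{i+1}|^p$ by the upper bound in \eqref{eq:B}.
The first order terms cancel, because $\xi^p+\zeta^p=1$. Thus
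\[
|\na u_i|^p+|\na v_{i+1}|^p\le|\na v_i|^p
+C\ell^{-2}\big(|\na u|^p+u^p\big)1_{\Sigma_i}.
\]
We sum over $i$. Since $u=(\sum u_i^p)^{1/p}$ implies
$|\na u|^p\le\sum|\na u_i|^p$, we obtain
\begin{equation}\label{eq:IMS}
\int_M|\na u|^p\ge\sum_i\int_M|\na u_i|^p
-\frac C\ell\sum_i\int_\Sigma\big(|\na u_i|^p+u_i^p\big).
\end{equation}

The function $u_i$ is supported in $\{\varrho_i\le R+1\}$. For $i\ge1$ it
vanishes on the cells with $\varrho_{i-1}\le1$. Each remaining cell $g$ has a
prefix $\pi=a_0b_1\cdots a_{i-1}b_i$, which it shares with its neighbours.
Splitting according to this prefix, we write $u_i$ as a sum of Lipschitz
functions $u_\pi$ with disjoint supports. For $i=0$ there is one piece, with
empty prefix. If $g$ has prefix $\pi$, then
$\varrho_0(\pi^{-1}g)=\varrho_i(g)$. So $u_\pi\circ\pi$ can be transplanted to
a function $\tilde u_\pi$ on $Y$. The cell $g$ corresponds to a cell of $Y$
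with first coordinate $a_i$ and with $\varrho=\varrho_i(g)$.

Suppose that such a cell $g$ meets $\Sigma_l$. If $l\ge i$, then
$\varrho_i(g)\ge\varrho_l(g)\ge R-\ell-1$. If $l<i$, then
$|a_i|\le\varrho_l(g)\le R+1$. In both cases the corresponding cell of $Y$
lies in
\[
E=\{\varrho\ge R-\ell-1\}\ \cup\ \{\text{cells }(a,g')\text{ with }|a|\le R+1\}.
\]
By \eqref{eq:tail} and the choice of $R$,
\[
|E|_h/V\le C\big(D^{-\kappa(R-\ell)}+D^R/V\big)\le CD^{\kappa\ell}\eta .
\]
Now \eqref{eq:IMS} and Lemma \ref{hardy} give
\[
\int_M|\na u|^p-\lam_*\int_Mu^p\ge
\Big(1-\frac C\ell\Big)\sum_\pi Q(\tilde u_\pi)-CD^{\kappa\ell}\eta\int_Mu^p .
\]
We fix $\ell\ge C$. Since $Q\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OPT}]
By Lemma \ref{bottom}, $\lam_p(M)\ge\lam_*/2>0$ for large $V$. Let $d$ be the
smoothing of $\varrho$ on $Y$, defined in the same way as $d_i$, and put
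$u=\xi(d)h\in W^{1,p}(Y)$. By \eqref{eq:picone}, \eqref{eq:B} and
\eqref{eq:tail},
\[
Q(u)\le C|\{\varrho\ge R-\ell-1\}|_h\le C\eta V,\qquad\int_Yu^p\le CV .
\]
Transplant $u$ to $M$. By Lemma \ref{bottom},
\[
\cH_p(u)=Q(u)+\big(\lam_*-\lam_p(M)\big)\int u^p\le C\eta V
=CV^{\frac1{1+\kappa}} .
\]
On the other hand, $u=h$ on the $V$ central cells, so
$\|u\|_{p,q}^p\ge cV^{p/q}$. Since $p/q>1/(1+\kappa)$, suitable multiples
$u_j$ of these functions satisfy $\cH_p(u_j)\le1$ and
$\|u_j\|_{p,q}\to\infty$ as $V\to\infty$. As $q\ge p$, H\"older's inequality
gives $\|u_j\|_{L^q}\to\infty$ as well.

Finally, let $p=n$ and $k<(n-1)(1+K_n)$. Since $\Phi_k$ decreases in $k$, we
may assume $k\ge n-1$. Then $q=kn/(n-1)$ lies in $[n,q_n)$, and for every
$\alpha>0$
\[
\int_{M_j}\Phi_k\big(\alpha|u_j|^{\frac n{n-1}}\big)
\ge\frac{\alpha^k}{k!}\|u_j\|_{L^q}^q\to\infty .
\]
This completes the proof.
\end{proof}

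\end{document}
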